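# A short proof of the minimax rate for the generalized orthogonal Procrustes problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cloud of points is observed $N$ times, each time after a random orthogonal transformation and in Gaussian noise of level $\sigma$. Pumir, Singer and Boumal showed that the minimax mean squared error for recovering the cloud is of order $\sigma^4/N$ when $\sigma$ is large. We give a short, elementary proof which covers every noise level and every sample size. For the lower bound, we show that telling two clouds apart is at least as hard as guessing the product of two hidden signs, one carried by the sum of the clouds and the other by their difference. An exact product formula then yields one factor $\sigma^2$ for each sign. The same sum and difference give the upper bound, together with a sharper form of the authors' perturbation bound for thin Cholesky factors.

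*Keywords:* Procrustes; minimax rate; Gram matrix.

## 1. Introduction

Let $X\in\mathbb R^{d\times k}$, with $k\ge d$, be an unknown matrix whose columns form a cloud of points. The data are

$$Y_i=Q_iX+\sigma E_i,\qquad i=1,\dots,N. \tag{1}$$

Here $\sigma>0$ is known, each $Q_i$ is uniform on the orthogonal group $\mathcal O(d)$, each $E_i$ has independent standard Gaussian entries, and all these matrices are independent. The data depend on $X$ only through its orbit under $\mathcal O(d)$, so errors are measured in the Procrustes distance

$$\rho(X,Z)=\min_{Q\in\mathcal O(d)}\|X-QZ\|.$$

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product, and $\sigma_d(X)$ is the $d$th singular value of $X$. The parameter space and the minimax risk are

$$\mathcal X=\{X:\|X\|^2\le d,\ \sigma_d(X)\ge\eta\},\qquad R=\inf_{\hat X}\sup_{X\in\mathcal X}\mathbb E\,\rho^2(X,\hat X),$$

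where estimators may be randomized. We assume that $0<\eta\le1$, and that $\eta<1$ if $k=d$. For the remaining positive values of $\eta$, the set $\mathcal X$ is empty or a single orbit.

The main theorem of Pumir, Singer and Boumal [10, Section 4.1] states that $R\asymp\sigma^4/N$ for large $\sigma$. Since the estimator $\hat X=0$ has risk at most $d$, this is a statement about the range $N\gtrsim\sigma^4$. We prove that

$$R\asymp\min\Big\{1,\frac{\sigma^2+\sigma^4}{N}\Big\}\qquad\text{for all }\sigma>0\text{ and }N\ge1, \tag{2}$$

with explicit constants depending only on $d$, $k$ and $\eta$. This contains their theorem and its low noise counterpart [10, Section 4.4].

The idea is to write two candidate clouds as $X_\pm=(S\pm D)/2$. If an oracle reveals each $Q_i$ up to a sign, the signal becomes $\pm(S+D)/2$ under one hypothesis and $\pm(S-D)/2$ under the other. All that remains is to decide whether $S$ and $D$ carry the same sign. The information on each sign is of order $\sigma^{-2}$, and the information on their product is of order $\sigma^{-2}\cdot\sigma^{-2}$.

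Section 2 recalls the estimator of [10] and Section 3 bounds its risk. Section 4 turns the idea above into the lower bound. The proof of (2) consists of Lemma 3.1, Proposition 3.3 and Section 4.1, together with the classical facts about $\rho$ checked in Appendix A. It uses no lemma from [10] or from the other references.

### Related work

The lower bound in [10] combines Fano's inequality with the metric entropy of the Grassmannian, a local packing argument and a comparison of two metrics. It also needs a Kullback–Leibler bound, obtained by expanding a $\chi^2$ divergence in moment tensors of all orders.

That expansion comes from Bandeira, Rigollet and Weed [6]; see also [2, 7] for general group actions. Fan et al. [8] expand the likelihood at high noise and treat Procrustes alignment as an example. Balanov, Bendory and Edidin [5] combine likelihood expansions with two-point testing for general weak-signal models. In contrast, the proof below has no series expansion, no remainder estimate and no integral over the group to evaluate.

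For $d=1$, model (1) is a symmetric mixture of two Gaussians. Azizyan, Singh and Wasserman [3, Proposition 24] bound the Kullback–Leibler divergence between two such mixtures with means of equal norm, using mean value estimates. Theirs is the closest precedent we know for Lemma 4.2.

Our tools are classical. The two-point method and the divergence $\Delta$ used below are associated with Le Cam; see [12, Chapter 2] for the method. The product formula is a form of the parity-check rule of coding theory, which goes back to Gallager [9]. Abbe and Boix [1] use this multiplicativity, and a Gaussian estimate like (7), for spin synchronization. A single hidden sign already appears in the introduction of [10], where it shows that the rotations cannot be estimated. What we add is the reduction of (1) to two such signs, by splitting the noise between $S$ and $D$.

For the upper bound, the estimator and the plan of the argument are those of [10]. The global inequality (3) is known with a better constant from Tu et al. [11, Lemma 5.4], who also align the factors and expand a square. Passing to sums and differences is customary in phase retrieval; see for instance Balan and Dock [4].

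## 2. The invariant features estimator

Since $\mathbb E\,Y_i^TY_i=X^TX+d\sigma^2I_k$, the Gram matrix $G=X^TX$ has the unbiased estimator

$$\hat G_N=\frac1N\sum_{i=1}^NY_i^TY_i-d\sigma^2I_k.$$

Following [10], let $\tilde X_N$ minimize $\|\hat G_N-Z^TZ\|$ over $Z\in\mathbb R^{d\times k}$. Algorithm 1 of [10] computes it from the top $d$ eigenpairs of $\hat G_N$. We use only the fact that it is a minimizer.

## 3. Stability

### 3.1 Inverting the Gram matrix

Call $X$ and $Z$ *aligned* if $XZ^T$ is symmetric positive semidefinite. Any pair can be aligned by replacing $Z$ with some $QZ$, and aligned pairs satisfy $\rho(X,Z)=\|X-Z\|$ (Appendix A).

**Lemma 3.1.** *For $X,Z\in\mathbb R^{d\times k}$, put $\gamma=\sigma_d(X)$, $\rho=\rho(X,Z)$ and $\varepsilon=\|X^TX-Z^TZ\|$. Then*

$$\gamma\rho\le\sqrt2\,\varepsilon. \tag{3}$$

*Proof.* Align the pair, and set $S=X+Z$ and $D=X-Z$. Then $2(X^TX-Z^TZ)=S^TD+D^TS$. The matrix $SD^T=XX^T-ZZ^T$ is symmetric, so its square has nonnegative trace. Hence

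$$2\varepsilon^2=\|S^TD\|^2+\operatorname{Tr}\big((SD^T)^2\big)\ge\sigma_d(S)^2\rho^2. \tag{4}$$

Finally, $SS^T=XX^T+2XZ^T+ZZ^T\succeq XX^T$, so $\sigma_d(S)\ge\gamma$. ∎

The local perturbation theorem of [10, Section 3.1] is not needed for (2), but it follows from the same inequality.

**Corollary 3.2.** *If $\gamma>0$ and $\varepsilon\le\gamma^2/\sqrt2$, then*

$$\rho\le\gamma-\sqrt{\gamma^2-\sqrt2\,\varepsilon}=\frac{\sqrt2\,\varepsilon}{\gamma+\sqrt{\gamma^2-\sqrt2\,\varepsilon}}.$$

*Proof.* Since $S=2X-D$, we have $\sigma_d(S)\ge2\gamma-\rho$. Thus (4) gives $\rho(2\gamma-\rho)\le\sqrt2\,\varepsilon$, that is, $(\gamma-\rho)^2\ge\gamma^2-\sqrt2\,\varepsilon$. Take square roots, noting that $\rho\le\gamma$ by (3). ∎

The bound in [10] assumes $\varepsilon\le\gamma^2/2$ and equals $\sqrt2\,\varepsilon/(\gamma+\sqrt{\gamma^2-2\varepsilon})$. Corollary 3.2 therefore gives a smaller bound on a wider range.

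### 3.2 Upper bound on the estimation error

**Proposition 3.3.** *For every $X\in\mathcal X$,*

$$\mathbb E\,\rho^2(X,\tilde X_N)\le\frac{8d(k+1)}{\eta^2}\cdot\frac{2\sigma^2+k\sigma^4}{N}.$$

*Proof.* By minimality and the triangle inequality, $\|\tilde X_N^T\tilde X_N-G\|\le2\|\hat G_N-G\|$. Lemma 3.1 then gives $\rho^2(X,\tilde X_N)\le8\eta^{-2}\|\hat G_N-G\|^2$.

Let $x_a$ and $w_a$ be the columns of $X$ and of the standard Gaussian matrix $W=Q_1^TE_1$. The $(a,b)$ entry of $Y_1^TY_1$ is

$$G_{ab}+\sigma\big(\langle x_a,w_b\rangle+\langle x_b,w_a\rangle\big)+\sigma^2\langle w_a,w_b\rangle.$$

The two random terms are uncorrelated, since one is odd in $W$ and the other is even. The variance is therefore $\sigma^2(\|x_a\|^2+\|x_b\|^2)+d\sigma^4$ if $a\ne b$, and twice that expression if $a=b$. Summing over $a$ and $b$ yields

$$\mathbb E\|\hat G_N-G\|^2=\frac{k+1}{N}\big(2\sigma^2\|X\|^2+dk\sigma^4\big).$$

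It remains to use $\|X\|^2\le d$. ∎

## 4. Statistical optimality

### 4.1 Lower bound on the estimation error

Put

$$r=\frac1N\max\Big\{\sigma^2,\frac{\sigma^4}{2d}\Big\},\qquad \delta_0=\begin{cases}1&\text{if }k>d,\\1-\eta&\text{if }k=d.\end{cases}$$

The explicit form of (2) is as follows.

**Theorem 4.1.** *For all $\sigma>0$ and $N\ge1$,*

$$\frac1{16}\min\{\delta_0^2,r\}\;\le\;R\;\le\;\min\Big\{d,\ \frac{8d(k+1)}{\eta^2}\cdot\frac{2\sigma^2+k\sigma^4}{N}\Big\}.$$

*In particular, $R\asymp\sigma^4/N$ when $\sigma\ge1$ and $N\gtrsim\sigma^4$.*

The lower bound rests on one lemma, which replaces (1) with a more informative experiment.

**Lemma 4.2.** *For any $X_+,X_-\in\mathbb R^{d\times k}$, set $S=X_++X_-$, $D=X_+-X_-$ and*

$$\kappa=\min\Big\{1,\frac{\|S\|^2}{2\sigma^2}\Big\}\cdot\min\Big\{1,\frac{\|D\|^2}{2\sigma^2}\Big\}.$$

*There are probability densities $f_+,f_-$ with $\int\sqrt{f_+f_-}\ge1-\kappa$, and a single randomized map which, for both $\theta=\pm1$, turns a sample from $f_\theta$ into an observation of $X_\theta$ under (1).*

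*Proof.* Take independently a uniform sign $s$, standard Gaussian matrices $E',E''$ and a uniform $Q\in\mathcal O(d)$. Let $f_\theta$ be the joint density of

$$U=sS+\sqrt2\,\sigma E',\qquad V=\theta sD+\sqrt2\,\sigma E''.$$

The randomized map is

$$(U,V)\longmapsto Q\,\frac{U+V}2=(sQ)X_\theta+\sigma\,Q\frac{E'+E''}{\sqrt2}.$$

Its output follows (1), because $sQ$ is uniform and, given $(s,Q)$, the matrix $Q(E'+E'')/\sqrt2$ is standard Gaussian.

For positive probability densities $f$ and $g$, define

$$\Delta(f,g)=\frac12\int\frac{(f-g)^2}{f+g}\in[0,1].$$

The geometric mean dominates the harmonic mean, so

$$\int\sqrt{fg}\ge\int\frac{2fg}{f+g}=1-\Delta(f,g). \tag{5}$$

Let $p_\pm(u)$ and $q_\pm(v)$ be the densities of $\mathcal N(\pm S,2\sigma^2I)$ and $\mathcal N(\pm D,2\sigma^2I)$. Then $f_+=\frac12(p_+q_++p_-q_-)$ and $f_-=\frac12(p_+q_-+p_-q_+)$. Both the sum and the difference factor:

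$$f_+\pm f_-=\tfrac12(p_+\pm p_-)(q_+\pm q_-).$$

Integrating in $u$ and $v$ separately gives the product formula

$$\Delta(f_+,f_-)=\Delta(p_+,p_-)\,\Delta(q_+,q_-). \tag{6}$$

With $t(u)=\langle S,u\rangle/(2\sigma^2)$, we have $(p_+-p_-)/(p_++p_-)=\tanh t$. Since $p_+-p_-$ has the sign of $t$ and $|\tanh t|\le|t|$,

$$\Delta(p_+,p_-)=\frac12\int(p_+-p_-)\tanh t\le\frac12\int(p_+-p_-)\,t=\frac{\|S\|^2}{2\sigma^2}. \tag{7}$$

The same bound holds for $q_\pm$ with $D$ in place of $S$. Both factors in (6) are also at most $1$. Hence $\Delta(f_+,f_-)\le\kappa$, and (5) concludes the proof. ∎

When $X_\pm\in\mathcal X$, we have $\|S\|^2\le4d$, and therefore

$$\kappa\le\frac{\|X_+-X_-\|^2}{2Nr}. \tag{8}$$

*Proof of Theorem 4.1.* The upper bound follows from Proposition 3.3 and from the estimator $\hat X=0$.

For the lower bound, let $\delta=\min\{\delta_0,\sqrt r\}$ and $X_+=[\,I_d\ \ 0\,]$. Form $X_-$ by moving the last row $e_d$ of $X_+$ by a distance $\delta$, as follows.

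- If $k=d$, replace it with $(1-\delta)e_d$.
- If $k>d$, replace it with a unit vector in the span of $e_d,e_{d+1}$ whose $d$th coordinate is $1-\delta^2/2$.

In both cases $X_\pm\in\mathcal X$, and $X_+X_-^T$ is diagonal with positive diagonal entries. Thus $\rho(X_+,X_-)=\|X_+-X_-\|=\delta$, and $\kappa\le1/(2N)$ by (8).

Generate the $N$ observations through Lemma 4.2. Any estimator $\hat X$ is then a function of $N$ independent pairs $(U_i,V_i)$ and of auxiliary randomness whose law does not depend on $\theta$. Write $F_\theta=\prod_if_\theta(u_i,v_i)$, and integrate against Lebesgue measure times that law. Then

$$\int\sqrt{F_+F_-}\ge(1-\kappa)^N\ge1-N\kappa\ge\frac12.$$

The errors $\ell_\pm=\rho(X_\pm,\hat X)$ satisfy $\ell_++\ell_-\ge\delta$. By the Cauchy–Schwarz inequality,

$$\frac\delta2\le\int(\ell_++\ell_-)\sqrt{F_+F_-}\le\Big(\int\ell_+^2F_+\Big)^{1/2}+\Big(\int\ell_-^2F_-\Big)^{1/2}.$$

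The last two integrals are the risks of $\hat X$ at $X_+$ and at $X_-$. One of them is therefore at least $\delta^2/16$. ∎

The proof in [10] also produces a constant that grows with $k-d$. Appendix B recovers that growth from the same lemma.

### 4.2 Sample complexity

The testing theorem of [10, Section 4.2] follows as well, with explicit constants.

**Corollary 4.3.** *Let $X_\pm\in\mathcal X$ be equally likely, and let $\tau\in(0,1/2)$. If $N\le2\tau^2\sigma^4/d^2$, every test between them errs with probability at least $1/2-\tau$.*

*Conversely, let $\sigma\ge1$, $X\in\mathcal X$ and $\varepsilon,\beta>0$. Then $\rho(X,\tilde X_N)\le\varepsilon$ with probability at least $1-\beta$ as soon as*

$$N\ge\frac{8d(k+1)(k+2)\,\sigma^4}{\eta^2\beta\varepsilon^2}.$$

*Proof.* Define $F_\pm$ as above for the pair $X_\pm$, and let $\alpha=\int\sqrt{F_+F_-}\ge(1-\kappa)^N$. Factoring $F_+-F_-$ as a difference of squares and applying Cauchy–Schwarz gives

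$$\frac12\int|F_+-F_-|\le\sqrt{1-\alpha^2}\le\sqrt{2N\kappa}.$$

Every test therefore has error probability at least

$$\frac12\int\min\{F_+,F_-\}\ge\frac12\big(1-\sqrt{2N\kappa}\big). \tag{9}$$

Since $\|S\|^2+\|D\|^2\le4d$, we have $\kappa\le d^2/\sigma^4$, which proves the first claim. The second follows from Proposition 3.3 and Markov's inequality. ∎

## 5. Perspectives

The proof uses the uniformity of $Q_i$ only through the fact that $Q_i$ and $-Q_i$ have the same law. Theorem 4.1 thus holds, with the same constants, for every distribution on $\mathcal O(d)$ with this symmetry.

We have not determined the sharp joint dependence of the risk on $d$ and $k$, a question raised in [10]. It would also be interesting to know whether a similar reduction explains the higher powers of $\sigma$ that arise in multi-reference alignment.

## References

1. E. Abbe and E. Boix. An information-percolation bound for spin synchronization on general graphs. arXiv:1806.03227, 2018.
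2. E. Abbe, J. M. Pereira and A. Singer. Estimation in the group action channel. *IEEE International Symposium on Information Theory*, 2018.
3. M. Azizyan, A. Singh and L. Wasserman. Minimax theory for high-dimensional Gaussian mixtures with sparse mean separation. arXiv:1306.2035, 2013.
4. R. Balan and C. B. Dock. Lipschitz analysis of generalized phase retrievable matrix frames. arXiv:2109.14522, 2021.
5. A. Balanov, T. Bendory and D. Edidin. Sample complexity of weak-signal latent-variable models. arXiv:2610.24770, 2026.
6. A. S. Bandeira, P. Rigollet and J. Weed. Optimal rates of estimation for multi-reference alignment. arXiv:1702.08546, 2017.
7. A. S. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry and A. S. Wein. Estimation under group actions: recovering orbits from invariants. *Applied and Computational Harmonic Analysis*, 2023.
8. Z. Fan, R. R. Lederman, Y. Sun, T. Wang and S. Xu. Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM. arXiv:2107.01305, 2021.
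9. R. G. Gallager. Low-density parity-check codes. *IRE Transactions on Information Theory*, 1962.
10. T. Pumir, A. Singer and N. Boumal. The generalized orthogonal Procrustes problem in the high noise regime. *Information and Inference*, 2021. arXiv:1907.01145.
11. S. Tu, R. Boczar, M. Simchowitz, M. Soltanolkotabi and B. Recht. Low-rank solutions of linear matrix equations via Procrustes flow. *International Conference on Machine Learning*, 2016.
12. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

## Appendix A. Aligned representatives

The following facts are classical. The distance $\rho$ satisfies the triangle inequality because $\mathcal O(d)$ is a group acting by isometries.

If $XZ^T=A\Sigma B^T$ is a singular value decomposition, then $X(AB^TZ)^T=A\Sigma A^T\succeq0$. Hence $X$ and $AB^TZ$ are aligned.

If $X$ and $Z$ are aligned, write $XZ^T=\sum_j\lambda_jv_jv_j^T$ with $\lambda_j\ge0$ and orthonormal $v_j$. For every $Q\in\mathcal O(d)$,

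$$\langle X,QZ\rangle=\sum_j\lambda_j\,v_j^TQv_j\le\sum_j\lambda_j=\langle X,Z\rangle.$$

Therefore $\rho(X,Z)=\|X-Z\|$.

## Appendix B. Dependence on the number of points

We apply (9) one coordinate at a time, which is Assouad's method [12, Chapter 2].

**Proposition B.1.** *If $m=k-d\ge1$, then $R\ge\min\{1/8,\ mr/64\}$.*

*Proof.* Let $\varepsilon^2=\min\{1/(2m),\,r/16\}$. For $\omega\in\{\pm1\}^m$, obtain $X_\omega\in\mathcal X$ from $[\,I_d\ \ 0\,]$ by replacing the last row with

$$\sqrt{1-m\varepsilon^2}\,e_d+\varepsilon\sum_{j=1}^m\omega_je_{d+j}.$$

Two such rows have inner product at least $1-2m\varepsilon^2\ge0$. The clouds are thus pairwise aligned, and $\rho^2(X_\omega,X_{\omega'})=4\varepsilon^2h(\omega,\omega')$, where $h$ is the Hamming distance.

Given $\hat X$, let $X_{\hat\omega}$ be a nearest member of this family. Then $\rho(X_\omega,X_{\hat\omega})\le2\rho(X_\omega,\hat X)$, so $\rho^2(X_\omega,\hat X)\ge\varepsilon^2h(\omega,\hat\omega)$.

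Draw $\omega$ uniformly. Given all its coordinates except the $j$th, $\hat\omega_j$ is a test between two clouds at Frobenius distance $2\varepsilon$. For this pair, (8) gives $2N\kappa\le1/4$, so (9) gives $\mathbb P(\hat\omega_j\ne\omega_j)\ge1/4$. Summing over $j$ shows that the average risk is at least $m\varepsilon^2/4$. ∎

For large $N$, this bound is at least $(k-d)\sigma^4/(128\,dN)$. The proof in [10] gives a multiple of $d(k-d)\sigma^4/(C'N)$, where the constant $C'$ supplied by its moment bounds is at least of order $d^2$. No dependence on the dimensions is therefore lost.
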